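# How to Hunt an Invisible Rabbit with a Few More Hunters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Hunters & Rabbit game, deciding whether a given number of hunters can shoot an invisible rabbit on a graph is PSPACE-complete. We give a quasi-polynomial time algorithm that finds, on every graph $G$, a winning strategy for $O(h(G)^6)$ hunters, where $h(G)$ is the optimum. On graphs of bounded treewidth it uses $O(h(G)^2)$ hunters, which gives an $O(\sqrt{\log n})$-approximation on $n$-vertex trees. When the rabbit may stand still, the guarantee is cubic on all graphs.

## 1 Introduction

Suppose that a hunter has cleared a part of a garden, and that this part is joined to the rest by a long row of bushes. He does not have to watch the row. The rabbit needs time to cross it, so he can work elsewhere, come back before it is too late, and push the rabbit back. While he is away he can play the same trick with shorter rows. A good hunt is therefore a schedule with deadlines on many time scales. How can such a schedule be found?

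The game is played on a graph $G$. In every round each hunter shoots at a vertex of his choice. If the invisible rabbit is not hit, it must move to an adjacent vertex. The *hunter number* $h(G)$ is the least number of hunters who can guarantee a hit. If the rabbit may also stay where it is, the corresponding number is the *inspection number* $\mathrm{in}(G)$.

**Related work.** The graphs with $h(G)=1$ were characterized by Britnell and Wildon [10] and by Haslegrave [14]. Abramovskaya, Fomin, Golovach and Pilipczuk [1] introduced $h(G)$, computed it for grids, bounded it by the pathwidth plus one, and asked about algorithms. Further bounds for trees and hypercubes appear in [13, 9]. The inspection number is studied in [16, 6, 2].

Most algorithmic answers are negative. Ben-Ameur, Gahlawat and Maddaloni [4] showed that it is NP-hard to approximate $h(G)$ with additive error $O(n^{1-\varepsilon})$. Ben-Ameur and Maddaloni [5] proved that both games are PSPACE-complete. Althoetmar, Schade and Schürenberg [2] showed that optimal teams may need superpolynomially many rounds. On the positive side, the problem is fixed-parameter tractable in the vertex cover number [11], and the game limited to $l$ rounds has an $l$-approximation [4].

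Path decompositions give no guarantee in terms of $h(G)$ alone, because trees with $h=2$ have unbounded pathwidth [11]. We are not aware of an earlier subexponential algorithm with such a guarantee, even for graphs promised to satisfy $h(G)=2$.

**Our results and organization of the paper.** We write $\mathrm{tw}(G)$ for the treewidth. Quasi-polynomial time means time $2^{(\log n)^{O(1)}}$.

**Theorem 1.** *In quasi-polynomial time one can find a winning strategy for $O(h(G)^6)$ hunters on any given graph $G$. The number of hunters is $O(h(G)^3)$ on graphs of bounded degeneracy, and $O(h(G)^2)$ on graphs of bounded treewidth.*

On a tree one can also use a path decomposition of width $O(\log n)$. The better of the two strategies is within a factor $O(\sqrt{\log n})$ of the optimum. Theorem 1 is deduced from the following.

**Theorem 2.** *In quasi-polynomial time one can find a winning strategy in the inspection game for $O(\mathrm{in}(G)^2(\mathrm{tw}(G)+1))$ hunters. This number is $O(\mathrm{in}(G)^3)$.*

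For bounded degree the method gives a constant factor.

**Theorem 3.** *On a graph of maximum degree $\Delta$, a winning strategy in the inspection game for $6\,\mathrm{in}(G)$ hunters can be found in time $2^{(\Delta\cdot\mathrm{in}(G)\log n)^{O(1)}}$.*

Section 2 shows that three times the optimal team wins the inspection game in $O(n^2)$ rounds. In Section 3 we show that, if the rabbit is slowed down slightly, the state of a hunt can be described by $(k\log n)^{O(1)}$ bits, where $k$ is the number of hunters. The only obstacle is a large family of components that are cleared in an arbitrary order while their neighbors are shot constantly. Such components are cleared by fewer hunters, so they can be treated recursively. In Section 4 we insert the recursive hunts into the main one. Section 5 lists open problems. We do not optimize constants.

## 2 Basic definitions and preliminaries

Graphs are finite and simple, and graphs whose hunter number we consider have no isolated vertices. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We identify a vertex set with the subgraph it induces.

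A *strategy* is a finite sequence $(H_t)$ of vertex sets. A *shot* is a pair $(v,t)$ with $v\in H_t$. Except in Proposition 3 and Theorem 1, **the rabbit may stand still**. The contaminated sets are $D_0=V(G)$ and $D_t=N[D_{t-1}]\setminus H_t$. A winning strategy remains winning if consecutive rounds are merged into one.

The first proposition combines the isoperimetric argument of [1, 6] with a theorem of Dvořák and Norin [12]. Their theorem says that $\mathrm{tw}(G)=O(k)$ if every subgraph has a separation of order at most $k$ with at most two thirds of its vertices strictly on either side.

**Proposition 1.** $\mathrm{tw}(G)=O(\mathrm{in}(G))$.

*Proof.* Take a subgraph on $p\ge2$ vertices and a winning strategy on it for $k=\mathrm{in}(G)$ hunters. Let $t$ be the first round with $|D_t|<\lceil p/2\rceil$. Choose $X\subseteq D_{t-1}$ of size $\lceil p/2\rceil$. Since $N[X]\subseteq D_t\cup H_t$, we have $|N(X)|<k$. This gives the required separation. ∎

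We also use a standard fact. Suppose that $\mathrm{tw}(G)<w$ and that the vertices have nonnegative weights with sum $M$. For every $\theta>0$ one can delete at most $wM/\theta$ vertices so that every remaining component has weight at most $\theta$. To do so, repeatedly delete a lowest bag of a rooted tree decomposition whose subtree has weight above $\theta$, and set that subtree aside. We call the deleted set a *weighted separator*.

The next proof adapts the crusade argument of Bienstock and Seymour [7].

**Proposition 2.** *If $\mathrm{in}(G)\le k$, then $3k$ hunters win within $n(n+1)$ rounds.*

*Proof.* Fix a winning strategy for $k$ hunters. Call $t$ a checkpoint if $|N(D_t)|\le k$. The first and last times are checkpoints. At every time that is not a checkpoint, $|D_{t+1}|>|D_t|$. Hence consecutive checkpoints are at most $n+1$ rounds apart. Let $X_0,\dots,X_q$ be the contaminated sets at the checkpoints. The rounds between checkpoints $i-1$ and $i$ catch every rabbit confined to $X_{i-1}\setminus X_i$.

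Consider the sequences $Y_0=V(G),Y_1,\dots,Y_q=\emptyset$ with $|N(Y_i)|\le k$ and $Y_{i-1}\setminus Y_i\subseteq X_{i-1}\setminus X_i$. Choose one that minimizes $\sum|N(Y_i)|$, and then $\sum|Y_i|$. Suppose that $Y_i\not\subseteq Y_{i-1}$. By submodularity,
$$|N(Y_{i-1}\cap Y_i)|\le|N(Y_i)|\quad\text{or}\quad|N(Y_{i-1}\cup Y_i)|<|N(Y_{i-1})|.$$
In the first case replace $Y_i$ by the intersection, and in the second replace $Y_{i-1}$ by the union. Both contradict the choice. So the sequence is decreasing, and at most $n$ of its differences are nonempty.

For each nonempty difference, repeat the corresponding rounds while also shooting $N(Y_{i-1})\cup N(Y_i)$. A rabbit in $Y_{i-1}$ cannot leave it, and cannot leave $Y_i$ after entering it. So it is caught or ends in $Y_i$. ∎

Finally we reduce the original game to the inspection game. The degeneracy $d$ of $G$ satisfies $d\le h(G)$ [9].

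**Proposition 3.** *In polynomial time one can construct a graph $G^*$ with $\mathrm{in}(G^*)=O(d\,h(G))$ and $\mathrm{tw}(G^*)+1\le2d(\mathrm{tw}(G)+1)$. Every winning inspection strategy for $k$ hunters on $G^*$ yields a winning strategy for $2k$ hunters in the original game on $G$.*

*Proof.* Take a maximal matching. The unmatched vertices are independent. Delete those of degree at most $2d$, and turn the neighborhood of each into a clique. This is $G^*$. For the treewidth bound, replace each deleted vertex by its neighbors in all bags.

A set $X$ of remaining unmatched vertices satisfies $(2d+1)|X|\le d(|X|+|N(X)|)$, so $|N(X)|\ge|X|$. Using Hall's theorem and the matching, give every vertex of $G^*$ a neighbor in $G$, called its partner, so that no vertex is used more than twice.

Split a winning strategy on $G$ into blocks of four rounds. In round $i$ on $G^*$, take the vertices shot in blocks $i-1,i,i+1$. Shoot those that belong to $G^*$, the vertices that have one of them as partner, and the neighbors of those that were deleted. This needs $O(d\,h(G))$ hunters. An escape walk $(v_i)$ would give an escape walk in $G$, as follows. In block $i$ the rabbit oscillates between $v_i$ and its partner. If $v_{i+1}\neq v_i$, it leaves for $v_{i+1}$ at its last visit to $v_i$ in the block, passing through a deleted vertex if necessary.

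Conversely, replace every visit of a walk in $G$ to a deleted vertex by the preceding position. From the second round on, this gives a walk with waiting in $G^*$. So if $(F_t)_{t\geq1}$ wins on $G^*$, then $(F_t\cup F_{t+1})_{t\ge0}$, with $F_0=\emptyset$, wins on $G$. ∎

## 3 Describing a hunt with few bits

In Sections 3 and 4 we fix a connected $n$-vertex graph $G$, put $w=\mathrm{tw}(G)+1$, and fix a positive multiple $k$ of $6$ with $w=O(k)$. All statements apply to connected induced subgraphs of $G$, with the same $n$, $w$ and $k$. A quantity is *small* if it is bounded by a fixed polynomial in $k$ and $\log n$.

### 3.1 Slow and fast rabbits

Let $T=2^\lambda$ be the least power of two that is at least $n(n+1)$, and let $P=2k\lambda$. The times are $0,\dots,T$, and *step* $t$ leads from time $t-1$ to time $t$. A strategy is *regular* if all $|H_t|\le k$, and $H_t=H_{t-1}$ for every even step $t$.

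For $0\le\ell\le P$, step $t$ is *open at level $\ell$* if $t$ is odd, or if $t$ is even and $(t/2\bmod P)<\ell$. Raising the level by one opens one more step in every $2P$. Let $d_\ell(s,t)$ be the number of steps in $(s,t]$ that are open at level $\ell$.

A *run of level $\ell$* on a time interval is a walk $(x_t)$, with $x_t\notin H_t$, that may wait at any step and moves only at steps open at level $\ell$. Level $P$ imposes no restriction on moves. All statements below remain true when time is reversed.

If $\mathrm{in}(G)\le k/6$, then some regular strategy admits no run of level $P$ on $[0,T]$. Indeed, take $(F_t)$ from Proposition 2 and put $H_{2i-1}=H_{2i}=F_{2i-1}\cup F_{2i}$.

Fix a regular strategy. A set $Q$ is *light at $t$* if
$$\sum_{\text{shots }(v,s),\ v\in Q}\frac1{1+|s-t|}\le\frac1{100P}.$$
The sum over all shots is $O(k\lambda)$. So there is a small number $L$ with the following two properties for every $t$.

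- At most $L$ pairwise disjoint sets fail to be light at $t$.
- After a weighted separator of size at most $wL$ is deleted, every component is light at $t$.

**Lemma 1.** *Let $Q$ be connected and light at $t$, and let $y\in N[Q]\setminus H_t$. Let $(x_s)$ be a run of level $\ell+1$ in $Q$ on $[\tau,t]$. Suppose that the distance from $x_\tau$ to $y$ in $Q\cup\{y\}$ is at most $d_\ell(\tau,t)$. Then there is a run of level $\ell+1$ in $Q\cup\{y\}$ on $[\tau,t]$ from $x_\tau$ to $y$.*

*Proof.* Let $\delta$ denote the distance to $y$ in $Q\cup\{y\}$, and let $e(s)=d_{\ell+1}(s,t)-d_\ell(s,t)$. Choose $\theta\in[0,1]$ uniformly at random and put
$$D(s)=d_\ell(s,t)+\lfloor\theta e(s)\rfloor .$$
The function $D$ decreases by at most one per step, and only at steps open at level $\ell+1$.

Let $s_0$ be the last time with $\delta(x_{s_0})\le D(s_0)$. If $s_0=t$, then $x_t=y$. Otherwise $D(s_0+1)\le\delta(x_{s_0})\le D(s_0)$. Follow the given run until $s_0$. Then follow a shortest path to $y$, being at distance $D(s)$ from $y$ at each time $s>s_0$.

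If $D(s)=0$, then $(s,t]$ contains no odd step, so $y\notin H_s=H_t$. A shot $(v,s)$ in $Q$ hits the new part of the walk only if $D(s)=\delta(v)$. This has probability at most $1/\max\{1,e(s)\}\le4P/(1+t-s)$. These probabilities sum to less than one. ∎

The *class* of a connected set $Q$ is the power of two $\sigma$ with $\sigma/2<\mathrm{diam}(Q)+1\le\sigma$.

**Lemma 2.** *Let $Q$ have class $\sigma$ and be light at $t$. The following hold for runs of any fixed positive level.*

(a) *Some vertex of $Q$ is not shot at any time within $10\sigma$ of $t$.*

(b) *If $t-\tau\ge2\sigma$, a run in $Q$ on $[\tau,t]$ can be replaced by a run with the same start that ends at any prescribed $y\in N[Q]\setminus H_t$ and stays in $Q\cup\{y\}$.*

(c) *If $Q$ contains runs on $[t',t]$ and on $[t,t'']$, then it contains a run on $[t',t'']$.*

*Proof.* For (a), there are at most $(10\sigma+1)/100<\sigma/2<|Q|$ such shots in $Q$. Part (b) follows from Lemma 1, since $2\sigma$ consecutive steps include $\sigma$ odd ones. Part (c) follows from (b) or its reversal if one of the intervals has length at least $2\sigma$, and from (a) otherwise. ∎

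**Lemma 3.** *Let $Q$ have class $\sigma$ and be light at $\tau$ and at $t$, where $0\le t-\tau\le10\sigma$. Let $z\in N[Q]\setminus H_\tau$ and $y\in Q$ be at distance at most $d_\ell(\tau,t)$ in $Q\cup\{z\}$. Then there is a run of level $\ell+2$ on $[\tau,t]$ from $z$ to $y$.*

*Proof.* Let $\nu$ be the number of shots in $Q$ during $[\tau,t]$. Then $\nu\le(t-\tau+1)/(100P)<|Q|$. If $\nu=0$, follow a shortest path and move as early as possible. By regularity, $z$ is not shot before we leave it.

Let $\nu\ge1$. Some vertex $v\in Q$ is not shot during $[\tau,t]$ and lies within distance $\nu$, in $Q$, of the first vertex of this shortest path that belongs to $Q$. Apply the reversal of Lemma 1 to the run that waits at $v$. It takes us from $z$ to $v$ by time $\tau'=\tau+2\nu+2$. Moreover,
$$d_{\ell+1}(\tau',t)\ge d_\ell(\tau,t)+\left\lfloor\frac{t-\tau}{2P}\right\rfloor-2\nu-2\ge d_\ell(\tau,t)+\nu .$$
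So Lemma 1 takes us from $v$ to $y$. ∎

### 3.2 The middle of a time interval

The following lemma is the main structural step.

**Lemma 4.** *Consider a regular strategy on an interval $[a,b]$ with integer midpoint $m$. Suppose that every run of level $\ell+2$ on $[a,b]$ that starts in $Y$ ends in $Y'$. Let $F$ be a set of at most $k$ vertices. Then there are a set $A$ and a family $\mathcal J$ of disjoint connected sets avoiding $F$, with the following properties.*

(i) *Every $Q\in\mathcal J$ has an interval $\omega_Q\subseteq[a,b]$ with $m$ as one end. The set $N(Q)$ is nonempty and is shot throughout $\omega_Q$. The set $Q$ contains no run of level $\ell+2$ on $\omega_Q$, and receives no shots at the two ends of $\omega_Q$.*

(ii) *Cancel the shots in $Q$ during $\omega_Q$, for all $Q\in\mathcal J$. Then every run of level $\ell$ on $[a,m]$ from $Y$ ends in $A\cup\bigcup\mathcal J$, and every run of level $\ell$ on $[m,b]$ from $A$ ends in $Y'$.*

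(iii) *A fixed polynomial-time procedure computes $(A,\mathcal J)$ from the graph, the sets $Y$ and $Y'$, and a string of small length.*

*Proof.* Call runs of level $\ell$ *slow* and runs of level $\ell+2$ *fast*. A pair $(v,t)$ is *reachable* if a fast run on $[a,t]$ leads from $Y$ to $v$. It is *escaping* if a fast run on $[t,b]$ leads from $v$ to the complement of $Y'$. No pair is both.

Choose a nonempty small set $Z_0\supseteq F$ such that all components of $G-Z_0$ are light at $a$, $m$ and $b$. For $z\in Z_0$ and a power of two $\sigma\le2n$, let $\tau(z,\sigma)$ be the earliest time in $[\max\{a,m-10\sigma\},m]$ at which a slow run from $Y$ reaches $z$, if there is such a time. Define symmetric times after $m$. Extend $Z_0$ to a small set $Z$ such that all components of $G-Z$ are light at all these times as well. From now on, a *component* is a component of $G-Z$.

**Runs that recently visited $Z$.** Let $K$ be the union of the following sets.

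1. The vertices $z\in Z$ for which $(z,m)$ is reachable.
2. For each $z\in Z\setminus Z_0$, the ball of radius $d_\ell(\tau,m)$ around $z$ in $G-Z_0$. Here $\tau$ is the earliest time, if any, at which a slow run from $Y$ on $[a,m]$ is at $z$ and afterwards avoids $Z_0$.
3. For each component $Q$ of class $\sigma$ and each $z\in Z_0\cap N(Q)$ for which $\tau(z,\sigma)$ exists, the vertices of $Q$ within distance $d_\ell(\tau(z,\sigma),m)$ of $z$ in $Q\cup\{z\}$.
4. For each component $Q$ of class $\sigma$ with $10\sigma>m-a$, the vertices within distance $d_\ell(a,m)$ of $Y\cap Q$ in $Q$.

Every vertex of $K$ is reachable at time $m$. This follows from Lemma 1 for item 2, and from Lemma 3 for items 3 and 4. Given $Y$, the set $K$ is determined by a small number of vertices and radii.

Let $\mathcal X$ be the family of components $Q$, of any class $\sigma$, such that $m-10\sigma\ge a$ and some slow run from $Y$ stays in $Q$ during $[m-10\sigma,m]$. By considering the last visit of a run to $Z$, we obtain:
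$$\text{every slow run from }Y\text{ on }[a,m]\text{ ends in }K\cup\textstyle\bigcup\mathcal X.\tag{1}$$

Define $K'$ and $\mathcal X'$ symmetrically, for slow runs on $[m,b]$ that end outside $Y'$. Every vertex of $K'$ is escaping at time $m$. By Lemma 2(b), every vertex of a member of $\mathcal X$ is reachable at time $m$. Hence $\mathcal X\cap\mathcal X'=\emptyset$. It remains to tell these two families apart.

**Runs that stay in one component.** For each $Q\in\mathcal X$ fix a witnessing run, and let $(z_Q,\tau_Q)$ be its last visit to $Z$. If it never visits $Z$, put $z_Q=*$ and $\tau_Q=a$. A *left group* consists of all members of $\mathcal X$ with given class $\sigma$ and given $z_Q=z$. Its *time* $\tau$ is the largest $\tau_Q$ in the group, so $\tau\le m-10\sigma$.

A vertex of $Z$ is *popular* for the group if it is adjacent to more than $L$ members. An arbitrary component $Q$ is *typical* for the group if

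- it has class $\sigma$,
- all vertices of $N(Q)$ are popular, and
- $z\in N(Q)$, or $Q\cap Y\ne\emptyset$ when $z=*$.

All but at most $L|Z|$ members of the group are typical for it. Define *right groups* in $\mathcal X'$ symmetrically.

**Claim 1.** *If $v$ is popular for a left group, $\tau+3\sigma\le t\le m+4\sigma$ and $v\notin H_t$, then $(v,t)$ is reachable.*

Some member $Q$ adjacent to $v$ is light at $t$. It contains a reachable run on $[\tau+1,m]$. Since $Q$ is light at $m$, Lemma 2(a,b) lets us redirect this run to a vertex where it can wait until $m+4\sigma$. Now apply Lemma 2(b) at time $t$. ⌟

Call a time *relevant* if it is the time of a group, or if it is the last time in $[a,m]$ or the first time in $[m,b]$ at which some given vertex of $Z$ is not shot. Call a component *exceptional* if it is not light at some relevant time, or if it belongs to a group for which it is not typical. The number of exceptional components is small.

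Let $\mathcal J$ consist of the non-exceptional components that are typical for both a left group and a right group.

**Claim 2.** *The family $\mathcal J$ satisfies* (i).

Let $Q\in\mathcal J$ have class $\sigma$, and let $\tau,\tau'$ be the times of its two groups. Since the graph is connected and $Z\neq\emptyset$, we have $N(Q)\ne\emptyset$. Let $t_1$ be the last time in $[a,m]$ at which some vertex of $N(Q)$ is not shot, or $a$ if there is none. Define $t_2\in[m,b]$ symmetrically. Then $\tau\le t_1$ and $t_2\le\tau'$.

By lightness, $Q$ receives no shot within one step of $t_1$, $m$ or $t_2$. Suppose that neither $(t_1,m]$ nor $[m,t_2)$ can serve as $\omega_Q$. Then $Q$ contains fast runs on $[t_1,m]$ and on $[m,t_2]$.

Put $e=t_1$ if $t_1\ge\tau+3\sigma$, and $e=\tau$ otherwise. Some vertex of $N[Q]$ is reachable at time $e$. This follows from Claim 1 in the first case, and from typicality in the second. Define $e'$ symmetrically, so that some vertex of $N[Q]$ is escaping at time $e'$. By Lemma 2(a,c), $Q$ contains a fast run on $[e,e']$.

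If $e'-e\ge4\sigma$, we apply Lemma 2(b) at both ends of this run and connect a reachable pair to an escaping one. This is impossible. Otherwise $e'\le m+4\sigma<\tau'$, so $e'=t_2$ and the escaping vertex can be taken in $N(Q)$. It is popular for the left group, so Claim 1 makes it reachable at time $t_2$. This is again impossible. ⌟

Let $\mathcal A$ consist of the exceptional members of $\mathcal X$, together with the non-exceptional components outside $\mathcal J$ that are typical for a left group. Then $\mathcal X\subseteq\mathcal A\cup\mathcal J$ and $\mathcal A\cap\mathcal X'=\emptyset$. Put
$$A=\Big(K\cup\big(\textstyle\bigcup\mathcal A\setminus K'\big)\Big)\setminus\bigcup\mathcal J.$$
Before any shots are cancelled, both assertions in (ii) follow from (1) and its reversal. Cancelling does not affect them. Indeed, a run that is in $Q\in\mathcal J$ at some time of $\omega_Q$ is also in $Q$ at time $m$, because $N(Q)$ is shot throughout $\omega_Q$.

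For (iii), record $Z_0$, $Z$, the vertices and radii defining $K$ and $K'$, the pair $(\sigma,z)$ and the popular vertices of each group, and the exceptional components, marking those in $\mathcal X$. ∎

## 4 Hunting rabbit on an arbitrary graph

### 4.1 Plans

The *dyadic intervals* are the closed intervals of length at least one obtained from $[0,T]$ by repeated halving. We write $|I|$ for the length of an interval.

We first list the candidate states, by a halving recursion in the manner of Savitch [15]. Put $(A_0,\mathcal J_0)=(V,\emptyset)$ and $(A_T,\mathcal J_T)=(\emptyset,\emptyset)$, where $V$ is the vertex set of the graph considered. For each dyadic interval $[a,b]$ with integer midpoint $m$, obtain $(A_m,\mathcal J_m)$ by the procedure of Lemma 4(iii). Use $Y=A_a$, $Y'=A_b\cup\bigcup\mathcal J_b$, and any string of the permitted length. Let $\mathcal F$ be the set of all pairs that can arise. Each is determined by a time and at most $\lambda$ strings. So $\mathcal F$ can be listed in time $2^{(k\log n)^{O(1)}}$.

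Put $\mu=480000k^2$. We define a *cost* $c_r(Q)$ for connected sets $Q$ and $0\le r\le k$, by induction on $r$. If $|Q|\le\mu$, then $c_r(Q)=|Q|$.

Now let $|Q_0|>\mu$, and consider a regular strategy on $Q_0$ for $r$ hunters. Neighborhoods are taken in $Q_0$. A *job* is a pair $(Q,m)$, where $0<m<T$, $H_m\ne\emptyset$, and $Q$ is a component of $Q_0-H_m$. Its *window* is the maximal interval containing $m$ throughout which $N(Q)$ is shot. If $u\ge1$ vertices are shot throughout the window, the cost of the job is $c_{r-u}(Q)$.

A *plan with budget $W$* consists of such a strategy and pairs $(A_t,\mathcal J_t)\in\mathcal F$, with the values at $0$ and $T$ given above. Every $(Q,t)$ with $Q\in\mathcal J_t$ must be a job, and the following must hold.

- **(P1)** Every run of level $0$ on $[t-1,t]$ from $A_{t-1}$ ends in $A_t\cup\bigcup\mathcal J_t$.
- **(P2)** The number of shots and the total cost of the jobs are each at most $W$.
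- **(P3)** For every dyadic $I$, the jobs $(Q,m)$ with $m\in I$ and window of length at most $|I|$ have total cost at most $4k|I|$.

Let $c_r(Q_0)$ be the least integer $W$ with $|Q_0|\le W\le k(T+1)$ for which a plan exists, or $\infty$ if there is none.

These costs, and the corresponding plans, can be computed in time $2^{(k\log n)^{O(1)}}$. Starting from $c_k(V(G))$, only sets with $|N_G(Q)|\le k-r$ are needed, and there are $n^{O(k)}$ of them. For each set we use dynamic programming over $t$. A state records $(A_t,\mathcal J_t)$, the set $H_t$, the maximal interval around $t$ during which each vertex of $H_t$ is shot, and $O(\lambda)$ counters for (P2) and (P3). These data determine the windows and costs of the jobs at time $t$. All conditions can be checked on consecutive states.

**Lemma 5.** *Suppose that a regular strategy on $Q_0$ for $r$ hunters has $W$ shots and admits no run of level $2\lambda r$ on $[0,T]$. Then $c_r(Q_0)\le W$.*

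*Proof.* Every vertex is shot, so $W\ge|Q_0|$ and $r\ge1$. We may assume $|Q_0|>\mu$, and we use induction on $r$.

Apply Lemma 4 to $[0,T]$ with $Y=Q_0$ and $Y'=\emptyset$. Cancel the shots specified there, and continue on both halves with the level lowered by two. At each midpoint $m$, take $F$ to be the original set $H_m$. By the last assertion of Lemma 4(i), both the cancelled shots and the remaining shots form regular strategies. The level never falls below $2\lambda(r-1)$.

The resulting pairs, together with the *original* strategy, satisfy (P1). Each $Q\in\mathcal J_m$ avoids $H_m$ and has $\emptyset\ne N(Q)\subseteq H_m$. So $(Q,m)$ is a job, and its window contains $\omega_Q$. The $u$ vertices shot throughout this window lie outside $Q$. Hence the shots cancelled for this job use at most $r-u$ hunters. They admit no run of level $2\lambda(r-u)$ in $Q$. By induction, their number is at least the cost of the job.

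No shot is cancelled twice, which gives (P2). The shots cancelled for the jobs in (P3) occur at no more than $3|I|+1$ different times, which gives (P3). ∎

### 4.2 From a plan to a strategy

A plan treats its jobs as instantaneous. To carry them out we have to interrupt the main hunt, while the rabbit keeps moving. The next lemma shows that this can be done with few guards.

**Lemma 6.** *Let $|Q_0|>\mu$ and $W=c_r(Q_0)<\infty$. In time $2^{(k\log n)^{O(1)}}$ one can construct a winning strategy on $Q_0$ with at most $\gamma(k+r)kw$ hunters and at most $10rW/\mu$ rounds. Here $\gamma$ is an absolute constant.*

*Proof.* We use induction on $r$; for $r=0$ there is no plan. Fix a plan with budget $W$, and write $G$ for the graph induced by $Q_0$.

**Batches.** Assign each job to a longest dyadic interval $I$ in its window. Such an interval exists by regularity, and the window has length at most $4|I|$. For a dyadic interval $J$, apply (P3) to at most three dyadic intervals of length $\min\{4|J|,T\}$. This gives
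$$\text{the jobs assigned to subintervals of }J\text{ cost at most }48k|J|\text{ in total.}\tag{2}$$
Let $V_I$ be the set of vertices shot throughout $I$. By the choice of the intervals,
$$\text{if }I\text{ has a job, then }V_I\ne\emptyset\text{, and }V_I\supsetneq V_J\text{ for every dyadic }J\supsetneq I.\tag{3}$$

Call $I$ *costly* if the total cost $c(I)$ of its jobs exceeds $\mu$, and *cheap* otherwise. There are at most $W/\mu$ costly intervals, and by (2) each is longer than $10^4k$. The *core* of a costly interval is its middle half. The costly intervals whose cores contain a given time form a chain. By (3) there are at most $k$ of them.

Define $H^+$ by adding all vertices of each job to $H$ at one time. For a cheap interval use its midpoint, rounded up. For a costly interval use its right end. By (P1), a run of level $0$ on $[0,T]$ is in some job $Q$ at the time of that job, and therefore throughout its window. So $H^+$ admits no such run.

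Let $B_t$ be the set of starting vertices of runs of level $0$ for $H^+$ on $[t,T]$. Then $B_0=\emptyset$.

By (2), $H^+$ has at most $49k|I|$ shots in the core of a costly interval $I$. Choose a weighted separator $S_I$ of size $O(kw)$ such that every component of $G-S_I$ receives at most $|I|/100$ of these shots.

The jobs of a costly interval $I$ can be cleared one after another while their neighborhoods are guarded. For those with more than $\mu$ vertices we use induction. The others are shot outright, in groups of at most $2\mu$ vertices. Including two additional rounds, this takes at most
$$p_I=(10(r-1)+4)\,c(I)/\mu$$
rounds. By (2) and the choice of $\mu$,
$$\sum_{I\subseteq J,\ I\text{ costly}}p_I\le|J|/1000.\tag{4}$$

**The schedule.** We first play against a rabbit that may move only at steps $t\equiv1\pmod{1000}$, and between consecutive rounds of the pauses defined below. At time $t$ we shoot $H_t$, the jobs of cheap intervals placed at $t$, and every $S_I$ whose core contains $t$. Let $X_t$ be the set of possible positions of the rabbit.

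Next we look for a costly interval $J$, not yet served, whose core contains $t$ and which passes the following test:

> There is a set $C$ of at most $10^6k$ vertices such that $G-S_J-C$ has no path of length at most $|J|/1000$ from $X_t$ to $B_t$.

If there is one, take the largest such $J$ and make a *pause*. Throughout the pause we shoot $H_t$, $C$, and $S_{J'}$ for every costly $J'\supseteq J$ whose core contains $t$. The first and last rounds of the pause contain only these guards. In between, we *serve* every unserved costly $I\subseteq J$ whose core contains $t$, by clearing its jobs. Then we update $X_t$. The test can be performed by exhaustive search.

A job that has been cleared remains free of the rabbit until the end of its interval. Suppose that every costly interval whose core has ended was served. Then $X_t\cap H_t^+=\emptyset$, and
$$X_t\cap B_t=\emptyset.\tag{5}$$
Indeed, ordinary steps preserve (5) by the definition of $B_t$. Pauses preserve it by (4) and the test.

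**Claim 3.** *Every costly interval is served during its core.*

Suppose that $J$ is the first one whose core ends while it is unserved. Let $a$ be the start of this core. Every pause during the core was caused by a proper subinterval of $J$. So the rabbit avoids $S_J$ throughout the core, and by (4) it makes at most $|J|/500$ moves there.

Work in $G-S_J$. Let $U_a$ be the set of its vertices outside $H_a^+$. For later times $t$ of the core, obtain $U_t$ from $U_{t-1}$ in three operations:

- if $t\equiv1\pmod{1000}$, add $N(U_{t-1})$;
- remove $H_t^+$;
- add the updated set $X_t$.

Then $U_t$ contains $X_t$ both before and after a pause at $t$. The complement of $U_t$ gains at most $49k|J|$ vertices in total, including its initial ones. It loses $|N(U_t)|$ vertices whenever $1000$ divides $t$. The second half of the core contains at least $|J|/5000$ such steps. Hence there is an even time $t\ge a+|J|/4$ in the core for which $C=N(U_t)$ has at most $10^6k$ vertices.

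The test failed at $t$. So a path of length at most $|J|/1000$ in $G-S_J-C$ joins some $x\in X_t$ to some $y\in B_t$. This path lies in $U_t$. Trace $y$ backwards through the sets $U_s$. All positions $y_s$ obtained lie in $B_s$, so by (5) none of them was added as a member of $X_s$. We obtain a walk $(y_s)$ on $[a,t]$ with at most $|J|/1000$ moves. We also trace $x$ backwards to positions $x_s\in X_s$.

The two walks and the path form a connected subgraph $\Gamma$ of $G-S_J$. Let $\delta$ be the distance from $x$ in $\Gamma$, so that $\delta\le|J|/500$. For even $s\in[a,t]$, consider the two sequences
$$s+2\delta(x_s)\qquad\text{and}\qquad s-2\delta(y_s).$$
Both pass from one side of $[a+|J|/250,\ t-|J|/250]$ to the other. Each skips at most as many even values as its walk has moves. So at least $|J|/10$ even numbers $\tau$ can be written as
$$\tau=s+2\delta(x_s)=s'-2\delta(y_{s'}).$$

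For each such $\tau$, start at $x_s$ at time $s$. Follow a shortest path in $\Gamma$ to $x$, and then a shortest path to $y_{s'}$, moving at every odd step. This walk is at $x$ at time $\tau$ and at $y_{s'}$ at time $s'$. By (5), it is hit by a shot of $H^+$.

A shot lies on at most two of these walks, since its time and its distance from $x$ determine $\tau$ on each of the two halves. Thus $\Gamma$ receives at least $|J|/20$ shots during the core. This contradicts the choice of $S_J$. ⌟

Since $B_T=V(G)\setminus H_T^+$, we conclude that $X_T=\emptyset$.

**Counting rounds and hunters.** Merge all shots between consecutive moves of the rabbit into one round. This gives a winning strategy in the ordinary inspection game. Call a round *main* if it is not spent on clearing jobs in a pause.

Merge consecutive main rounds further. Close a group as soon as it contains $\mu$ shots from $H$ and from cheap intervals, or contains an end of a core, or reaches a pause. By (P2), there are at most $2W/\mu+3W/\mu+1\le6W/\mu$ groups. Each uses $O(\mu)$ such shots, $O(k)$ sets $S_I$, and at most two sets $C$. So it needs $O(k^2w)$ hunters. The total number of rounds is at most
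$$6W/\mu+\sum_Ip_I\le10rW/\mu.$$

Rounds in which jobs are shot outright also need $O(k^2w)$ hunters. Finally, consider a job of $I$ that is cleared recursively in a pause at time $t$. Let $u$ vertices be shot throughout its window. Every set $S_{J'}$ guarded in this pause has $J'\supseteq I$, with $t$ in the core of $J'$.

At most four of these intervals are shorter than $16|I|$. Each of the others contains the whole window of the job, so by (3) there are at most $u$ of them. The guards therefore number $O((u+4)kw)$, which is at most $\gamma ukw$ for large $\gamma$. The job itself needs at most $\gamma(k+r-u)kw$ hunters by induction. The sum is at most $\gamma(k+r)kw$. ∎

### 4.3 Proofs of the theorems

*Proof of Theorem 2.* We treat the connected components separately. Try $k=6,12,\dots,6\lceil\log_2 n\rceil$ in turn. In time $n^{O(k)}$ we either find an optimal tree decomposition or learn that the treewidth exceeds the bound of Proposition 1 for $\mathrm{in}(G)\le k/6$ [3]. In the latter case we skip this value of $k$. Otherwise we compute $c_k(V(G))$.

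By Proposition 2 and Lemma 5, this cost is finite when $k\ge6\,\mathrm{in}(G)$. At the first finite value we apply Lemma 6, or shoot all vertices at once if $n\le\mu$. We obtain a winning strategy for $O(k^2w)$ hunters, with $k\le6\,\mathrm{in}(G)$.

If no value succeeds, then $\mathrm{in}(G)>\log_2 n$. A tree decomposition of width $O(w\log n)$, and from it a path decomposition of width $O(w\log^2n)$, can be found in polynomial time [8]. Shooting its bags in order wins with $O(\mathrm{in}(G)^2w)$ hunters. The cubic bound follows from Proposition 1. ∎

*Proof of Theorem 1.* Apply Theorem 2 to the graph $G^*$ of Proposition 3. The number of hunters is $O(d^3h(G)^3)$, and also $O(d^3h(G)^2(\mathrm{tw}(G)+1))$. It remains to use $d\le h(G)$ and $d\le\mathrm{tw}(G)$. ∎

*Proof of Theorem 3.* In Lemma 4 there are at most $\Delta|Z|$ components. Declare all of them exceptional. Then $\mathcal J=\emptyset$, and the string has length $(\Delta k\log n)^{O(1)}$. For $k=6,12,\dots$ search for a regular strategy and sets $A_t$ from the resulting list that satisfy (P1) without jobs. By the proof of Lemma 5, the search succeeds no later than at $k=6\,\mathrm{in}(G)$. The strategy found admits no run of level $0$ on $[0,T]$. Therefore $H_0,H_2,H_4,\dots,H_T$ wins the inspection game. ∎

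## 5 Conclusions

Several questions remain.

- Can a strategy for $f(h(G))$ hunters, for some function $f$, be found in polynomial time? Our algorithm is quasi-polynomial even for fixed $h(G)$.
- Does the quadratic guarantee hold on all graphs? We lose the treewidth in the separators $S_I$, and the degeneracy in Proposition 3.
- What is the least constant that can replace $3$ in Proposition 2, if any polynomial number of rounds is allowed?
- Is there an explicit family of obstructions that determines $h(G)$ up to a polynomial?
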